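\documentclass[a4paper,11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Black}{\mathsf{Black}}
\DeclareMathOperator{\Blue}{\mathsf{Blue}}
\newcommand{\TCS}{\mathrm{Tree\text{-}CS}(F\vdash\square)}

\title{Maximal hard clauses and the blue pebbling cost\\ in tree-like Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jaser and Tor\'an recently showed that the tree-like Resolution space of an unsatisfiable formula equals the least blue pebbling cost of any of its refutation graphs. Their proof simulates the red--blue game inside the Prover--Delayer game and then applies the Esteban--Tor\'an theorem on the value of that game.

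We give a short proof that needs neither the second game nor any outside result. It rests on an explicit strategy for Colorer: she keeps one clause that is maximal among those that are hard to derive, and she colors red exactly its subclauses. The argument also applies to refutation graphs with arbitrary sound inferences between clauses.
\end{abstract}

\section{Introduction}

The clause space of a Resolution refutation is the number of clauses that must be stored at one time in order to check it. Pebble games are the standard way to study this measure. In general Resolution, the space of a formula is the least black pebbling price of a graph of one of its refutations \cite{ET01}. Tree-like space is obtained by allowing only trees in this minimum.

Jaser and Tor\'an \cite{JT26} found that one can keep all the graphs and change the price instead. They take the red--blue game of Raz and McKenzie \cite{RM99}, in which Pebbler chooses vertices and Colorer colors them, and charge Pebbler only for the blue answers. For the resulting cost they prove
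\begin{equation}\label{eq:main}
\TCS=\min_{\pi:F\vdash\square}\Blue(G_\pi),
\end{equation}
where $\pi$ ranges over all Resolution refutations of $F$, tree-like or not. The purpose of this note is to give a simpler proof of this theorem.

\subsection{Related results}

Esteban and Tor\'an \cite{ET03} characterized tree-like space by the Prover--Delayer game of Pudl\'ak and Impagliazzo \cite{PI00}. Tor\'an and W\"orz \cite{TW21} used this to approximate tree-like space by the reversible pebbling price of refutation graphs, which is the number of rounds in the red--blue game \cite{Cha13}.

The proof of \eqref{eq:main} in \cite{JT26}, the only one we know of, follows the same route. Its main part is the inequality $\TCS\le\Blue(G_\pi)$. A strategy of Pebbler is translated into one of Prover, who evaluates each pebbled clause variable by variable. An analysis of the end of the play then saves one point, and the theorem of \cite{ET03} converts the score into a space bound. The opposite inequality comes from a strategy for Pebbler on binary trees.

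\subsection{Our results}

We prove the main inequality from the side of Colorer, in Section~\ref{sec:main}. Call a clause hard if none of its subclauses has a tree-like derivation in small space. Colorer holds a \emph{maximal} hard clause $D$ and answers a pebble on a clause $C$ by testing whether $C\subseteq D$. If so, she says red. If not, she says blue and puts into $D$ the complement of a literal of $C\setminus D$. By maximality this costs her at most one unit of hardness. Each round is thus a single inclusion test, and there is no simulation. The exact constant comes from counting the blue answers she can afford.

Several ingredients are known. Reading red as false and blue as true is taken from \cite{TW21,JT26}. The way two derivations are joined in Lemma~\ref{lem:max} is the usual recursion for tree-like space \cite{Kul99,ET01}. Beyersdorff and Kullmann \cite{BK14} use a similar device of extending a partial assignment while preserving its hardness, in a variant of the Prover--Delayer game. Our contribution is to use maximal hard clauses as a strategy on the refutation graph itself.

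For the easier inequality, in Section~\ref{sec:trees}, we keep the strategy of \cite{JT26}. It visits the more expensive subtree first, as in register allocation \cite{SU70}. We analyze it with a classical pebbling argument (cf.\ \cite{PH70}), which removes the case distinction on the prices of the subtrees.

\section{Preliminaries}

\subsection{Pebble games}

An \emph{sDAG} is a finite directed acyclic graph with exactly one sink. Predecessor always means direct predecessor. A \emph{tree} is an sDAG in which every vertex has at most one outgoing edge.

\begin{definition}[Black pebbling price]
The black pebble game starts on an sDAG $G$ without pebbles. A move either removes a pebble, or puts a new pebble on an empty vertex all of whose predecessors are pebbled. $\Black(G)$ is the least $k$ such that the sink can be pebbled with never more than $k$ pebbles on the graph.
\end{definition}

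\begin{definition}[Blue pebbling cost \cite{JT26}]
The red--blue game on an sDAG $G$ starts with a red pebble on the sink. In each round Pebbler pebbles an empty vertex, and Colorer makes that pebble red or blue. The game is over as soon as some red vertex is a source or has only blue predecessors. $\Blue(G)$ is $b+1$ for the least $b$ such that Pebbler can force the game to end with at most $b$ blue pebbles.
\end{definition}

\subsection{Resolution basics}

A \emph{clause} is a set of literals without a complementary pair, and $\square$ is the empty clause. The clauses of a CNF formula $F$ are its \emph{axioms}. If $\ell\in A$ and $\bar\ell\in B$, the \emph{resolvent} of $A$ and $B$ is $(A\setminus\{\ell\})\cup(B\setminus\{\bar\ell\})$.

\begin{definition}[Resolution]
A \emph{derivation} $\pi$ of $C$ from $F$ is an sDAG $G_\pi$ labeled with clauses, with axioms at the sources and $C$ at the sink. Each vertex that is not a source carries the resolvent of its two predecessors, or a weakening (superset) of its only predecessor. The derivation is \emph{tree-like} if $G_\pi$ is a tree, and it is a \emph{refutation} if $C=\square$.
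\end{definition}

Several vertices may carry the same clause. Everything below holds equally if weakening is not allowed. Loading an axiom into memory, inferring a clause and erasing a clause correspond to the moves of the black pebble game, so we measure space by pebbles, as in \cite{ET01} and in the proof in \cite{JT26}.

\begin{definition}[Tree-like space]
The \emph{space} of a tree-like derivation $\pi$ is $\Black(G_\pi)$. For an unsatisfiable formula $F$, $\TCS$ is the least space of a tree-like refutation of $F$.
\end{definition}

\section{The blue pebbling cost of trees}\label{sec:trees}

\begin{lemma}\label{lem:tree}
For every tree $T$, $\Blue(T)\le\Black(T)$.
\end{lemma}

\begin{proof}
Let $k=\Black(T)$. Let $u_1,\dots,u_d$ be the predecessors of the sink, with $d\ge0$, and let $T_i$ be the subtree with sink $u_i$. Write $k_i=\Black(T_i)$ and choose the numbering so that $k_1\ge\dots\ge k_d$. We claim that
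\begin{equation}\label{eq:tree}
k\ge d+1\qquad\text{and}\qquad k\ge k_i+i-1\quad\text{for } 1\le i\le d.
\end{equation}
Follow an optimal black pebbling until the sink is first pebbled. At that point $u_1,\dots,u_d$ are pebbled too, so $k\ge d+1$. Now fix $i$ and take the last earlier moment at which one of $T_1,\dots,T_i$, say $T_j$, is empty. From then on $T_j$ is pebbled from scratch while each of the other $i-1$ subtrees holds a pebble. Hence $k\ge k_j+i-1\ge k_i+i-1$.

We show by induction on the size of $T$ that Pebbler needs at most $k-1$ blue pebbles. He pebbles $u_1,u_2,\dots$ in this order until one of them is colored red. If none is, the game ends with $d\le k-1$ blue pebbles. If $u_i$ is red, he continues inside $T_i$. By induction and \eqref{eq:tree}, the game then ends with at most $(i-1)+(k_i-1)\le k-1$ blue pebbles.
\end{proof}

\section{Blue pebbling and tree-like clause space}\label{sec:main}

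Fix an unsatisfiable formula $F$ and a refutation $\pi$ of $F$. All literals below are over the finitely many variables that occur in $F$ or $\pi$.

\begin{definition}[Hard clause]
A clause $D$ is \emph{$m$-hard} if no clause $C\subseteq D$ has a tree-like derivation from $F$ of space less than $m$. It is \emph{maximal $m$-hard} if, in addition, no clause properly containing $D$ is $m$-hard.
\end{definition}

Every $m$-hard clause can be enlarged to a maximal one. Since an axiom has a derivation of space~$1$, no subclause of an $m$-hard clause is an axiom when $m\ge2$.

\begin{lemma}\label{lem:max}
Let $m\ge4$, let $D$ be maximal $m$-hard, and let $\ell\notin D$ be a literal. Then $D\cup\{\bar\ell\}$ is $(m-1)$-hard.
\end{lemma}

\begin{proof}
This is clear if $\bar\ell\in D$. Otherwise $D\cup\{\ell\}$ is a clause properly containing $D$, so some $A\subseteq D\cup\{\ell\}$ has a tree-like derivation of space at most $m-1$. Suppose that some $B\subseteq D\cup\{\bar\ell\}$ has one of space at most $m-2$. As $D$ is $m$-hard, $\ell\in A$ and $\bar\ell\in B$. Derive $A$, keep only the pebble on $A$, derive $B$ in a separate tree, and resolve. This derives a subclause of $D$ in space at most $\max\{m-1,\,1+(m-2),\,3\}=m-1$, a contradiction.
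\end{proof}

\begin{lemma}\label{lem:colorer}
$\Blue(G_\pi)\ge\TCS$.
\end{lemma}

\begin{proof}
Let $k=\TCS$, so that $\square$ is $k$-hard. Since $\Blue(G_\pi)\ge1$, we may assume $k\ge2$. Colorer maintains a clause $D$, initially $\square$. When there are $j$ blue pebbles on the graph and Pebbler pebbles a clause $C$, she answers as follows.
\begin{enumerate}
\item If $j\le k-3$, she first enlarges $D$ to a maximal $(k-j)$-hard clause. If now $C\subseteq D$, she says red. Otherwise she picks $\ell\in C\setminus D$, adds $\bar\ell$ to $D$, and says blue.
\item If $j\ge k-2$, she says blue.
\end{enumerate}
Rule~1 can be carried out because $D$ is $(k-j)$-hard whenever the rule is called. This is true at the start, and a red answer preserves it. If a blue answer is followed by another call of Rule~1, then $j+1\le k-3$, and Lemma~\ref{lem:max} applies with $m=k-j\ge4$.

Consider any position with at most $k-2$ blue pebbles. Rule~2 has not been used yet, and $D$ has only grown. So $D$ contains every red clause, and it contains the complement of a literal of every blue clause. An assignment that falsifies $D$ therefore falsifies all red clauses and satisfies all blue ones. By soundness, no red clause is inferred from blue predecessors alone. No red clause is an axiom either, since each was a subclause of a $2$-hard clause when it was colored. Thus the game is not over.

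Every finished play therefore has at least $k-1$ blue pebbles, that is, $\Blue(G_\pi)\ge k$.
\end{proof}

\begin{theorem}[Jaser and Tor\'an \cite{JT26}]\label{thm:main}
Every unsatisfiable CNF formula $F$ satisfies
\[
\TCS=\min_{\pi:F\vdash\square}\Blue(G_\pi),
\]
where the minimum is over all Resolution refutations of $F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:colorer}, $\Blue(G_\pi)\ge\TCS$ for every refutation $\pi$. For a tree-like refutation $\pi$ of least space, Lemma~\ref{lem:tree} gives $\Blue(G_\pi)\le\Black(G_\pi)=\TCS$.
\end{proof}

The proof of Lemma~\ref{lem:colorer} uses nothing about the inferences of $\pi$ except their soundness. The minimum can therefore be taken over a larger class of graphs.

\begin{corollary}
Theorem~\ref{thm:main} remains true if the minimum is over all sDAGs labeled with clauses that have axioms of $F$ at the sources, $\square$ at the sink, and at each non-source vertex a logical consequence of its predecessors, of which there may be any number.
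\end{corollary}

\section{Conclusions and open problems}

The equality between tree-like space and blue pebbling cost follows from two explicit strategies. Pebbler visits subtrees in order of decreasing price, and Colorer tests inclusion in a maximal hard clause. Her strategy depends on the refutation only through the clauses that are pebbled and the set of available variables.

The argument uses the fact that a clause not contained in $D$ can be satisfied by fixing one literal. It would be interesting to know whether a suitable notion of maximal hard line gives exact characterizations for tree-like systems with stronger lines, such as $k$-DNF Resolution.

\begin{thebibliography}{Cha13}

\bibitem[BK14]{BK14}
O.~Beyersdorff and O.~Kullmann.
Unified characterisations of resolution hardness measures.
In \emph{SAT 2014}, LNCS 8561, pages 170--187, 2014. See also arXiv:1310.7627.

\bibitem[Cha13]{Cha13}
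S.~M. Chan.
Just a pebble game.
In \emph{28th IEEE Conference on Computational Complexity}, pages 133--143, 2013.

\bibitem[ET01]{ET01}
J.~L. Esteban and J.~Tor\'an.
Space bounds for resolution.
\emph{Information and Computation}, 171(1):84--97, 2001.

\bibitem[ET03]{ET03}
J.~L. Esteban and J.~Tor\'an.
A combinatorial characterization of treelike resolution space.
\emph{Information Processing Letters}, 87(6):295--300, 2003.

\bibitem[JT26]{JT26}
L.-M. Jaser and J.~Tor\'an.
The blue pebbling cost and the space in tree-like and negative Resolution.
arXiv:2608.06443, 2026.

\bibitem[Kul99]{Kul99}
O.~Kullmann.
Investigating a general hierarchy of polynomially decidable classes of CNF's based on short tree-like resolution proofs.
ECCC Report TR99-041, 1999.

\bibitem[PH70]{PH70}
M.~S. Paterson and C.~E. Hewitt.
Comparative schematology.
In \emph{Record of the Project MAC Conference on Concurrent Systems and Parallel Computation}, pages 119--127, 1970.

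\bibitem[PI00]{PI00}
P.~Pudl\'ak and R.~Impagliazzo.
A lower bound for DLL algorithms for $k$-SAT.
In \emph{11th ACM-SIAM Symposium on Discrete Algorithms}, pages 128--136, 2000.

\bibitem[RM99]{RM99}
R.~Raz and P.~McKenzie.
Separation of the monotone NC hierarchy.
\emph{Combinatorica}, 19(3):403--435, 1999.

\bibitem[SU70]{SU70}
R.~Sethi and J.~D. Ullman.
The generation of optimal code for arithmetic expressions.
\emph{Journal of the ACM}, 17(4):715--728, 1970.

\bibitem[TW21]{TW21}
J.~Tor\'an and F.~W\"orz.
Reversible pebble games and the relation between tree-like and general resolution space.
\emph{Computational Complexity}, 30, article 7, 2021.

\end{thebibliography}
\end{document}
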